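\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=3cm,heightrounded=true,centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\tr}{tr}

\title[Incompressible quasi-Einstein metrics]{Incompressible quasi-Einstein metrics: A short proof of rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bahuaud, Gunasekaran, Kunduri, and Woolgar proved that if $(M,g,X)$ is a closed quasi-Einstein manifold and $X$ is divergence-free, then $X$ is a Killing field, $X$ and $dX$ have constant norm, and the orbits of $X$ are complete geodesics. We give a proof of the whole statement that uses the contracted Bianchi identity, the divergence theorem, and the Ricci identity once each. It needs no equation for the scalar curvature or for a Laplacian, and no nonzero value of the parameter $m$ is exceptional. The argument also applies to complete manifolds on which the integral of $|X|^2$ over balls grows at most quadratically.
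\end{abstract}

\maketitle

\section{Introduction}

\noindent A \emph{quasi-Einstein manifold} is a Riemannian manifold $(M,g)$ with a vector field $X$ such that
\begin{equation}
\label{eq1.1}
\ric+\frac12\pounds_X g-\frac1m X\otimes X=\lambda g
\end{equation}
for constants $m\neq 0$ and $\lambda$. Vector fields and 1-forms are identified by means of $g$. For $X=0$ this is the Einstein equation. For gradient $X$ and positive integer $m$ it describes the base of an Einstein warped product \cite{KK}, and for $m=2$ it describes a cross-section of the horizon of an extreme vacuum black hole \cite{KL}.

Bahuaud, Gunasekaran, Kunduri, and Woolgar \cite{BGKW} call a solution \emph{incompressible} if $\dv X=0$. Their main theorem says that on a closed manifold this single scalar condition forces $X$ to generate isometries. The purpose of this note is to simplify its proof.

\begin{theorem}\label{theorem1.1}
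Suppose that $(M,g,X)$ solves \eqref{eq1.1} with $m\neq 0$, that $M$ is closed and connected, and that $\dv X=0$. Then $\pounds_X g=0$, the norm of $X$ is a constant $c$, and the integral curves of $X$ are complete geodesics. The norm of $dX$ is also constant, with
\begin{equation}
\label{eq1.2}
|dX|^2=4c^2\left(\lambda+\frac{c^2}{m}\right).
\end{equation}
\end{theorem}

\begin{remark}\label{remark1.2}
In \cite[Theorem 1.1]{BGKW} it is further assumed that $m\neq -2$, that $X\not\equiv 0$, and that $M$ is orientable of dimension at least $3$. None of this is needed here. That the Killing property persists at $m=-2$ was already shown by Cochran \cite{Cochran} and by Costa-Filho \cite{CF}.
\end{remark}

Several proofs of the theorem, or of parts of it, are known. The original one takes two successive divergences of \eqref{eq1.1} and combines the resulting second-order equations for $|X|^2$ and $\dv X$. Cochran \cite[Section 3]{Cochran} obtains the Killing property from a longer calculation, modelled on \cite{DL}, for fields of the form $\frac2m\Gamma X+\nabla\Gamma$. An argument of Ghosh, which we know from the account in \cite[Proposition B]{CLC}, integrates a Bochner-type formula of Barros and Ribeiro \cite{BR} and compares it with Yano's integral formula. Each of these two formulas rests on the Ricci identity, and the curvature terms so introduced cancel in the comparison.

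The shortest treatment we know, and the closest to ours, is that of de Carvalho and Costa-Filho \cite[Section 4]{CC}, who allow $\lambda$ to be a function and $\dv X$ to be nonzero. They pair the divergence of \eqref{eq1.1} with $X$ and integrate. Besides the term that yields $|\pounds_Xg|^2$, this produces $X(R)$ and $X(|X|^2)$, where $R$ is the scalar curvature. In the incompressible case these are removed by further integrations by parts. Once $X$ is known to be Killing, a separate comparison with the gradient of the traced equation shows that $R$, and hence $|X|$, is constant.

Our proof rests instead on the following pointwise identity, from which the curvature and $\lambda$ are absent.

\begin{proposition}\label{proposition1.3}
Every solution of \eqref{eq1.1} with $\dv X=0$ satisfies
\begin{equation}
\label{eq1.3}
\dv\left(\pounds_X g\right)=\frac2m\,\iota_X dX .
\end{equation}
\end{proposition}

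The identity is read once in each direction. Its right-hand side is orthogonal to $X$, and this makes $X$ Killing. Then its left-hand side vanishes, and this makes $X$ geodesic and of constant norm. Compared with \cite{CC}, the scalar curvature never has to be computed, the two extra integrals do not arise, and the constancy of $|X|$ needs no further calculation.

The gain is one of economy, and we do not claim the ingredients as new. By the Ricci identity, \eqref{eq1.3} is equivalent to the incompressible case of a formula of Ghosh for the Hodge Laplacian of $X$; see \cite[Lemma 8]{CLC}. Its contraction with $X$ is implicit in \cite{BR} and \cite{Cochran}. Deducing Killing's equation by pairing a divergence equation with $X$ is a familiar device, both for Einstein--Weyl structures \cite{Tod} and for steady Navier--Stokes flows \cite{ST}. What we add is a one-step derivation of \eqref{eq1.3} and the observation that, left in this form, it carries the whole argument up to the evaluation of $|dX|$.

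Because only one integration is performed, compactness is easily relaxed.

\begin{corollary}\label{corollary1.4}
Theorem \ref{theorem1.1} remains true for complete connected $(M,g)$, provided that $\int_{B_r}|X|^2\,dV=O(r^2)$ as $r\to\infty$, where $B_r$ is the ball of radius $r$ about a fixed point.
\end{corollary}

Subsection \ref{subsection2.1} fixes notation, subsection \ref{subsection2.2} proves Proposition \ref{proposition1.3}, and subsection \ref{subsection2.3} proves the theorem and the corollary. No result from the papers discussed above is used. All data are smooth, and integrals are taken with respect to the Riemannian measure, so no orientation is required.

\section{Proofs of the results}

\subsection{Preliminaries}\label{subsection2.1}

As in \cite{BGKW}, we write $S=\pounds_Xg$ and $A=dX$, so that
\[
S_{ij}=\nabla_iX_j+\nabla_jX_i,\qquad A_{ij}=\nabla_iX_j-\nabla_jX_i .
\]
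Norms are full contractions; for example, $|A|^2=A_{ij}A^{ij}$. We need two standard facts about curvature. The contracted Bianchi identity says that the operator
\[
\mathcal B(h)_j:=\nabla^ih_{ij}-\frac12\nabla_j\tr h
\]
on symmetric 2-tensors annihilates $\ric$. The Ricci identity says that
\[
\nabla_j\nabla_iX^j=\nabla_i\dv X+R_{ij}X^j .
\]

\subsection{The divergence equation}\label{subsection2.2}

\begin{proof}[Proof of Proposition \ref{proposition1.3}]
Apply $\mathcal B$ to \eqref{eq1.1}. It annihilates $\ric$ and $\lambda g$, leaving $\frac m2\mathcal B(S)=\mathcal B(X\otimes X)$. Since $\tr S=2\dv X=0$, this reads
\begin{equation}
\label{eq2.1}
\frac m2\,\nabla^iS_{ij}=X^i\nabla_iX_j-X^i\nabla_jX_i=X^iA_{ij}.
\end{equation}
\end{proof}

\subsection{The proofs}\label{subsection2.3}

\begin{proof}[Proof of Theorem \ref{theorem1.1}]
Since $A$ is skew, \eqref{eq2.1} gives $X^j\nabla^iS_{ij}=0$. Hence
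\begin{equation}
\label{eq2.2}
\nabla^i\left(S_{ij}X^j\right)=S_{ij}\nabla^iX^j=\frac12|S|^2 ,
\end{equation}
and the divergence theorem gives $S=0$.

Now $X^iS_{ij}=0$, and $X^iA_{ij}=0$ by \eqref{eq2.1}. The sum and difference of these two equations are $2\nabla_XX=0$ and $\nabla|X|^2=0$. So $|X|$ is a constant $c$ and the integral curves of $X$ are geodesics, which are complete because $(M,g)$ is.

Finally, take the divergence of $\nabla_XX=0$. Using $\nabla_iX_j=\frac12A_{ij}$ and the Ricci identity, we get
\[
0=\nabla_jX^i\,\nabla_iX^j+X^i\nabla_j\nabla_iX^j=-\frac14|A|^2+\ric(X,X).
\]
By \eqref{eq1.1}, $\ric(X,X)=\lambda c^2+c^4/m$, which proves \eqref{eq1.2}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary1.4}]
Compactness was needed only to pass from \eqref{eq2.2} to $S=0$, and we replace that step by the usual cutoff argument. Choose $C$ so that $\int_{B_{2r}}|X|^2dV\le C^2r^2$ for all $r\ge1$. Let $\eta$ be a Lipschitz function with $0\le\eta\le 1$ and $|\nabla\eta|\le 1/r$, equal to $1$ on $B_r$ and to $0$ outside $B_{2r}$. Its support is compact by completeness. Multiplying \eqref{eq2.2} by $2\eta^2$, integrating by parts, and applying the Cauchy--Schwarz inequality, we find
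\begin{equation}
\label{eq2.3}
\int_M\eta^2|S|^2\,dV=-4\int_M\eta\,S(X,\nabla\eta)\,dV
\le 4C\left(\int_{M\setminus B_r}\eta^2|S|^2\,dV\right)^{1/2}.
\end{equation}
Thus $\int_M\eta^2|S|^2dV\le16C^2$ for all $r\ge 1$, so $S\in L^2$. The right-hand side of \eqref{eq2.3} therefore tends to zero as $r\to\infty$, and $S=0$.
\end{proof}

\end{document}
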